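# Probing hidden spin order of any rank with a quantized learning signal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hidden multipolar order is difficult to tell from a spin liquid, and interpretable kernel methods search for it one tensor rank at a time. We show that no finite rank makes this search complete, and we give a method that is complete. A machine is shown a spin cluster in its body frame and must predict the orientation of that frame. We prove that, as the cluster grows, the learnt matrix converges to the projector onto the tensors left invariant by the unbroken group. Two integers, in the channels of angular momentum 6 and 0, then decide whether a classical or quantum magnet has $O(3)$-breaking order of any rank. The same construction gives the optimal order parameter. For classical Hamiltonians, a Monte Carlo version bounds all order parameters on a cluster with a number of runs independent of rank and cluster size.

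---

Many frustrated magnets have no dipolar order and still break spin-rotation symmetry. Calling such a system a spin liquid requires excluding infinitely many possible order parameters. Machine learning helps with this task to the extent that one knows which orders the machine could have missed.

Greitemann, Liu, and Pollet [1] introduced a tensorial-kernel support vector machine (TK-SVM) for this purpose. From labeled Monte Carlo samples they extracted ordering tensors up to rank 6. The method has since been extended to multiple orders, unlabeled phase diagrams, local constraints, and quantum data [2–5]. Its features remain spin monomials of a chosen degree $n$ on a chosen cluster, and the right choice is not known beforehand [4]. A cluster of $r$ spins has $\binom{3r+n-1}{n}$ such features. A null result at degree $n$ says nothing about higher degrees.

Other approaches address parts of this problem. The shadow kernel [6] contains all degrees and has rigorous guarantees, but it needs labels and assumes that a classifying function exists. Neural networks can identify broken discrete symmetries [7] or relevant correlators [8], without a proof of completeness. Statistical tests of invariance [9,10] apply to a given cluster, where the signal can be arbitrarily weak. The entanglement asymmetry of matrix product states measures the size of the unbroken group [11], but it does not supply an order parameter. In general, recognizing a phase from samples can be exponentially hard [12].

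Here we construct a label-free probe that provably detects every local $O(3)$-breaking order. Its limiting signal is an integer, however weak the order is. It returns the unbroken group and the order parameters of least relative variance. When the Hamiltonian is available, it can be evaluated without any feature vector. All results are analytical, and no simulations are reported. Proofs not given in the text are in the Supplementary Materials (SM).

*States and samples.* Each site of $\mathbb Z^d$ stands for a unit cell and carries finitely many unit spins. They may obey rotation-invariant constraints, as the orthonormal triads of Ref. [1] do. An element $g\in O(3)$ acts on all spins of a configuration $\mathbf x$ at once. A state $\mu$ is a probability distribution of configurations, with averages $\langle\cdots\rangle$.

Gibbs states always refer to a temperature $T>0$, an $O(3)$-invariant a priori measure on each site, and a bounded, finite-range interaction with $O(3)$-invariant terms. The gauge model of Ref. [1] has this form after its bond variables are summed out.

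We call $\mu$ *pure* if it is ergodic under translations or is an extremal Gibbs state. The first case needs no Hamiltonian, and the second needs no translation symmetry. Translation-invariant states and Gibbs states are mixtures of pure ones [13]. The unbroken group is

$$G=\{g\in O(3): g\mu=\mu\}. \tag{1}$$

Polynomials determine $\mu$, so $G$ is the common symmetry group of the expectation values of all multipole tensors on all clusters.

We attach to each configuration a frame $R(\mathbf x)\in O(3)$ by applying the Gram–Schmidt procedure to three fixed spins. It obeys $R(g\mathbf x)=gR(\mathbf x)$. If no three spins are almost surely linearly independent, we add an independent, uniformly random triad at each site. This changes neither $G$ nor purity. For a finite cluster $B$ containing the three spins, the *shape*

$$\sigma_B=R^{-1}\mathbf x_B \tag{2}$$

is the cluster seen from its own frame. It is invariant under $O(3)$.

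The irreducible representations of $O(3)$, or channels, are denoted $\ell^\pm$. Here $\ell$ is the angular momentum and the sign is the action of $-1$. Symmetric traceless tensors of rank $\ell$ form the channel with sign $(-1)^\ell$. The pseudoscalar channel $0^-$ is $g\mapsto\det g$.

*Orientation learning for multipolar orders.* Let $D$ be a real orthogonal representation of $O(3)$. The machine is given $\sigma_B$ and predicts the matrix $D(R)$ with least squared error. Rotation prediction is a known self-supervised task for images [14]. The best predictor and its Gram matrix are

$$M_B=\langle D(R)\,|\,\sigma_B\rangle,\qquad C_B=\langle M_BM_B^{\mathsf T}\rangle . \tag{3}$$

We write $q_B=\operatorname{Tr}C_B$, and $\lambda_B$ for the largest eigenvalue of $C_B$. The minimal loss is

$$\min_F\,\langle\|D(R)-F(\sigma_B)\|_F^2\rangle=\dim D-q_B . \tag{4}$$

An order parameter of type $D$ is a square-integrable function with $A(g\mathbf x_B)=D(g)A(\mathbf x_B)$. Its degree in the spins is unrestricted. Its relative variance is

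$$\eta(A)=1-\frac{|\langle A\rangle|^2}{\langle|A|^2\rangle}. \tag{5}$$

The matrix $C_B$ solves the optimization over all such functions. Indeed, $A(\mathbf x_B)=D(R)A(\sigma_B)$ gives $v\cdot\langle A\rangle=\langle M_B^{\mathsf T}v\cdot A(\sigma_B)\rangle$ for every vector $v$. By the Cauchy–Schwarz inequality,

$$(v\cdot\langle A\rangle)^2\le (v\cdot C_Bv)\,\langle|A|^2\rangle . \tag{6}$$

Equality holds for

$$A_v=D(R)\,M_B^{\mathsf T}v, \tag{7}$$

since $\langle A_v\rangle=C_Bv$ and $\langle|A_v|^2\rangle=v\cdot C_Bv$. Hence $\min_A\eta(A)=1-\lambda_B$. If $\lambda_B>0$, the minimum is attained by Eq. (7) with $v$ a top eigenvector.

Our main result identifies the limit of $C_B$. Matrix inequalities are meant in the sense of quadratic forms.

**Theorem 1 (quantization and completeness).** *Let $\mu$ be pure. As $B$ grows to the whole lattice, $C_B$ increases to the orthogonal projector onto the $G$-invariant vectors,*

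$$C_B\ \uparrow\ P_G=\int_G D(g)\,dg . \tag{8}$$

*Thus $q=\lim_B q_B$ is an integer in every channel, and the limits (8) determine $G$. Moreover:*

*(i) $q^{6^+}\ge1$ if any proper rotation is broken, and $q^{6^+}=0$ otherwise.*

*(ii) $G=O(3)$ if and only if $q^{6^+}=q^{0^-}=0$.*

*(iii) The channels with $\ell\le5$, even taken together, do not detect every broken symmetry.*

The theorem needs no decay rate for correlations and no genericity assumption. Since $0\le C_B\le P_G$, every eigenvector with a nonzero eigenvalue is exactly $G$-invariant already at finite $B$.

The value $\ell=6$ is familiar from the bond-order parameter $Q_6$ [15]. That parameter can vanish in an ordered state. Conditioning on the shape before squaring removes all such cancellations as the cluster grows.

| $G$ | $0^-$ | $3^-$ | $3^+$ | $4^+$ | $6^+$ |
|---|---|---|---|---|---|
| $T$ | 1 | 1 | 1 | 1 | 2 |
| $T_d$ | 0 | 1 | 0 | 1 | 1 |
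| $T_h$ | 0 | 0 | 1 | 1 | 2 |
| $O$ | 1 | 0 | 0 | 1 | 1 |
| $O_h$ | 0 | 0 | 0 | 1 | 1 |
| $I$ | 1 | 0 | 0 | 0 | 1 |
| $I_h$ | 0 | 0 | 0 | 0 | 1 |
| $SO(3)$ | 1 | 0 | 0 | 0 | 0 |
| $O(3)$ | 0 | 0 | 0 | 0 | 0 |

TABLE I. The integers $q$ for the nine classes of groups with $q^{2^+}=0$. Every other closed subgroup preserves an axis and has $q^{2^+}\ge1$.

For an ergodic state, a single unlabeled snapshot suffices. Let $\psi=(\psi_1,\dots,\psi_J)$ be the first $J$ entries in any list of all monomials in the components of $R^{-1}\mathbf x$. Translate the snapshot by each site $i$ of a cube of volume $V$, obtaining features $\psi^{(i)}$ and frames $R_i$. Linear regression gives the matrix-valued kernel estimator

$$\hat C=\frac1{V^2}\sum_{i,j}\big(\psi^{(i)}\cdot\hat\Gamma^{+}\psi^{(j)}\big)\,D(R_iR_j^{-1}), \tag{9}$$

where $\hat\Gamma^+$ is the pseudoinverse of $\hat\Gamma=V^{-1}\sum_i\psi^{(i)}\psi^{(i)\mathsf T}$.

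**Corollary.** *For an ergodic state, $\lim_{J\to\infty}\lim_{V\to\infty}\hat C=P_G$ almost surely. The same holds for an ergodic state of quantum spins if each spin is measured once in spin coherent states. In that case $-1\in O(3)$ acts as time reversal.*

*High-rank orders.* For the gauge model of Ref. [1], take $B$ to be one triad, whose spins are the columns of $R$. The shape is then trivial, and Eq. (7) reads

$$A_v=\sum_{\boldsymbol\alpha}c_{\boldsymbol\alpha}\,\mathbf S^{\alpha_1}\otimes\cdots\otimes\mathbf S^{\alpha_\ell},\qquad c=M_B^{\mathsf T}v . \tag{10}$$

A local gauge transformation multiplies $R$ from the right and preserves every Gibbs state. Therefore $c$ is invariant under the gauge group. By Table I, such a tensor is unique up to scale for $T_d$, $O_h$, and $I_h$ in the channels $3^-$, $4^+$, and $6^+$, respectively. Whenever it is nonzero, Eq. (10) is thus exactly the traceless ordering tensor of Refs. [1,16].

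Theorem 1 says that the channel $6^+$ also detects orders of much higher rank. The next result bounds what is lost on a finite cluster.

**Theorem 2 (reduction to angular momentum 6).** *There is an absolute constant $c_0$ with the following property. In any state and on any cluster $B$, let $A$ be an order parameter whose channels satisfy $1\le\ell\le n$. Then*

$$1-\lambda_B^{6^+}\le c_0\ln^2(n+1)\;\eta(A). \tag{11}$$

For example, let $A$ be the average over $B$ of an unknown rank-$n$ ordering tensor, with its $\ell=0$ parts removed. Once its relative variance is below $1/[2c_0\ln^2(n+1)]$, the $13\times13$ matrix $C_B^{6^+}$ has an eigenvalue of at least $1/2$. The proof uses Varjú's spectral gap estimate for random walks on compact groups [17].

*Performance.* The estimator (9) may need many features. When the Hamiltonian is known, as in a Monte Carlo study, they can be avoided altogether by letting the cluster tumble as a rigid body.

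Choose a finite region $\Lambda\supseteq B$, start from an equilibrium configuration, and freeze all spins outside $\Lambda$. In each step, do nothing with probability $1/2$. Otherwise choose uniformly one of the following $|\Lambda\setminus B|+1$ proposals and apply the Metropolis rule:

- For one site of $\Lambda\setminus B$, draw a new value from the a priori measure.
- Replace $\mathbf x_B$ by $h\mathbf x_B$, with $h$ uniform in $O(3)$.

Let $g_t$ be the accumulated rotation of the cluster after $t$ steps.

We also use a two-orientation variant. There $h$ is drawn once per run, and the cluster move switches between the initial $\mathbf x_B$ and $h\mathbf x_B$. A run returns $+1$ if the cluster has its initial orientation after $t$ steps, and $-1$ otherwise. Let $b_t$ be the mean of this sign.

The frozen exterior is borrowed from point-to-set correlations [18], and the pair comparison from conditional-sampling tests [19]. The resulting bounds are of Mazur type [20], with the shape as the conserved quantity.

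**Theorem 3 (bounds for all ranks).** *For every Gibbs state, every $\Lambda\supseteq B$, and every $t$,*

$$C_B\le\langle D(g_t)\rangle,\qquad |\langle f\rangle-\langle\bar f\rangle|\le2\sqrt{b_t}. \tag{12}$$

*Here $f$ is any function of $\mathbf x_B$ with $|f|\le1$, and $\bar f$ is its $O(3)$ average. Both bounds are nonincreasing in $t$.*

*Suppose the state is extremal, and let first $t\to\infty$ and then $\Lambda\uparrow\mathbb Z^d$. Then $\langle D(g_t)\rangle\to C_B$, and $b_t\to0$ if and only if the distribution of $\mathbf x_B$ is $O(3)$ invariant. If finally $B\uparrow\mathbb Z^d$, the distribution of $g_t$ converges weakly to the uniform distribution on $G$.*

In this limit the algorithm samples the unbroken group itself. The quantities $\langle\operatorname{Tr}D(g_t)\rangle$ and $b_t$ are linear in $\mu$ and unchanged by global rotations. They can therefore be measured in the rotation average of a pure state, without a pinning field.

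By Hoeffding's inequality, $N$ independent runs with mean sign $\hat b$ give, with probability at least $1-\alpha$,

$$|\langle f\rangle-\langle\bar f\rangle|^2\le4\hat b+4\sqrt{2\ln(1/\alpha)/N} \tag{13}$$

simultaneously for all $f$ with $|f|\le1$. The statistical error depends neither on the rank nor on the size of the cluster. The constrained runs need not equilibrate: a run that is too short gives a weaker bound that is still valid.

Quantization also supplies a threshold. Take any sequence $(B,\Lambda,t)$ in which $B$ exhausts the lattice. By Eqs. (8) and (12), a pure Gibbs state that breaks a proper rotation has $\liminf\langle\operatorname{Tr}D_{6^+}(g_t)\rangle\ge1$. Any limit below 1 therefore excludes such order at all ranks and on all clusters.

Our last result shows that neither a fixed rank nor snapshots alone can match these guarantees. Part (b) is an elementary continuous-symmetry relative of the hardness results of Ref. [12].

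**Theorem 4 (separations).** *There are $O(3)$-invariant nearest-neighbor models on $\mathbb Z^3$, each with an ergodic Gibbs state satisfying $q_B^{6^+}\ge1/2$ on a single site, with the following properties.*

*(a) For every $n$, one such model has a polynomial Hamiltonian, and all spin moments of degree at most $2n$, on all clusters, equal their values at $T=\infty$.*

*(b) For every $k$, there is a family of such models with $k+3$ spins per site for which the following holds. Any test that sees only snapshots, and distinguishes every member from the $T=\infty$ state with success probability $2/3$, needs snapshots with at least $2^{(k-1)/2}$ sites in total.*

*In both cases the rigid-cluster probe distinguishes the two states with a number of runs and steps independent of $n$ and $k$.*

A rank-$n$ TK-SVM decision function is a polynomial of degree at most $2n$. In case (a) it has the same mean in the ordered state as at infinite temperature, for every choice of cluster and coefficients.

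*Concluding remarks.* Predicting the orientation of a cluster from its shape replaces an open-ended search over ranks by two quantized numbers. It also yields the unbroken group and the optimal order parameters, and it applies to quantum spins through a fixed local measurement.

Some limits remain. A finite cluster says nothing about orders supported only on larger ones, so an extrapolation in $B$ is still needed. The Monte Carlo version is classical, requires equilibrium starting configurations, and may relax slowly. We have not computed $c_0$. How fast $q_B$ approaches its integer in kagome or pyrochlore magnets is a question for numerical work.

---

# Supplementary Materials

## S.I. Quantization and completeness

We prove Theorem 1. The first step, that one infinite sample identifies its own distribution, is the idea behind Doob's theorem on posterior consistency [21].

**Typical configurations.** There is a measurable set $\Omega_0$ with $\mu(\Omega_0)=1$ such that

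$$\mathbf x\in\Omega_0\ \text{ and }\ g\mathbf x\in\Omega_0\quad\Longrightarrow\quad g\in G. \tag{S1}$$

In the ergodic case, let $\nu_{L,\mathbf x}$ be the empirical distribution of the translates of $\mathbf x$ over a centered cube of side $L$. In the Gibbs case, let it be the Gibbs distribution in that cube with exterior $\mathbf x$. In both cases $\nu_{L,g\mathbf x}=g\nu_{L,\mathbf x}$.

For continuous $f$, we have $\nu_{L,\mathbf x}(f)\to\langle f\rangle$ almost surely. In the first case this is the ergodic theorem. In the second it follows from backward martingale convergence and the tail triviality of extremal Gibbs states [13].

The configuration space is compact and metrizable, so countably many $f$ determine weak convergence. Hence $\Omega_0=\{\mathbf x:\nu_{L,\mathbf x}\to\mu\}$ has probability one. If $\mathbf x$ and $g\mathbf x$ both belong to it, then $\mu=\lim g\nu_{L,\mathbf x}=g\mu$. This proves (S1).

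**The limit matrix.** Let $\sigma=R^{-1}\mathbf x$ be the shape of the entire configuration. The matrices $M_B$ form a bounded martingale and converge in $L^2$ to $M=\langle D(R)|\sigma\rangle$. Thus $v\cdot C_Bv=\langle|M_B^{\mathsf T}v|^2\rangle$ increases to $v\cdot\langle MM^{\mathsf T}\rangle v$.

Given $\sigma$, draw an independent copy $R'$ of $R$ and put $g=R'R^{-1}$. Conditional independence gives

$$\langle MM^{\mathsf T}\rangle=\langle D(R')D(R)^{\mathsf T}\rangle=\langle D(g)\rangle. \tag{S2}$$

Both $\mathbf x=R\sigma$ and $g\mathbf x=R'\sigma$ have distribution $\mu$. By (S1), $g\in G$ almost surely.

For fixed $h\in G$, the pair $(hR',\sigma)$ has the same distribution as $(R',\sigma)$. Hence $hg$ has the same distribution as $g$. The only left-invariant probability measure on the compact group $G$ is its Haar measure. Equation (S2) therefore equals $P_G$, which proves Eq. (8).

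The matrices $P_G$ in all channels are the Fourier coefficients of this Haar measure. By the Peter–Weyl theorem they determine it, and hence its support $G$.

**The channel $6^+$.** Write $\bar g=(\det g)g\in SO(3)$, and let $\bar G$ be the image of $G$ under this map. With $D_\ell$ the spin-$\ell$ representation of $SO(3)$,

$$D_{\ell^+}(g)=D_\ell(\bar g),\qquad D_{\ell^-}(g)=(\det g)\,D_\ell(\bar g).$$

The subgroup $G\cap SO(3)$ has index at most two in $\bar G$. Since $SO(3)$ is connected, $\bar G=SO(3)$ holds exactly when $G\supseteq SO(3)$. In that case $q^{6^+}=0$.

Every proper closed subgroup of $SO(3)$ either preserves an axis or is conjugate to $T$, $O$, or $I$. In the first case it fixes the Legendre harmonics $P_2$ and $P_6$ about that axis. For the other three, the numbers $N_\ell$ of invariant harmonics have the generating functions [22]

$$\sum_\ell N_\ell z^\ell=\frac{1+z^6}{(1-z^3)(1-z^4)},\quad\frac{1+z^9}{(1-z^4)(1-z^6)},\quad\frac{1+z^{15}}{(1-z^6)(1-z^{10})}. \tag{S3}$$

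These give $N_6=2,1,1$. So every proper closed subgroup of $SO(3)$ fixes a nonzero vector with $\ell=6$, which proves (i).

The only groups containing $SO(3)$ are $SO(3)$ and $O(3)$. They have $q^{0^-}=1$ and $0$, respectively, which proves (ii).

For (iii), take independent spins with a nonconstant $I_h$-invariant density. This state is ergodic and anisotropic. By (S3) and inversion symmetry, its projectors for $\ell\le5$ are those of an isotropic state.

Table I follows from (S3) and $q^{\ell^+}=N_\ell(\bar G)$. In the odd channels, $q^{\ell^-}=N_\ell(G)$ if $G\subseteq SO(3)$, and $q^{\ell^-}=N_\ell(G\cap SO(3))-N_\ell(\bar G)$ otherwise.

## S.II. Single snapshots and quantum spins

Put $\hat m_a=V^{-1}\sum_i\psi_a^{(i)}D(R_i)$, so that $\hat C=\sum_{ab}\hat\Gamma^+_{ab}\hat m_a\hat m_b^{\mathsf T}$. By the ergodic theorem, almost surely

$$\hat m_a\to m_a=\langle\psi_aD(R)\rangle,\qquad \hat\Gamma\to\Gamma=\langle\psi\psi^{\mathsf T}\rangle .$$

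A null vector of $\Gamma$ defines a combination of features that vanishes almost surely, so it is also a null vector of $\hat\Gamma$. On the orthogonal complement of its null space, $\Gamma$ is invertible. Hence $\hat\Gamma^+\to\Gamma^+$.

The limit of $\hat C$ is therefore $\langle M_JM_J^{\mathsf T}\rangle$, where $M_J=\sum_{ab}\psi_a\Gamma^+_{ab}m_b$ is the entrywise $L^2$ projection of $D(R)$ onto the span of $\psi_1,\dots,\psi_J$. By the Stone–Weierstrass theorem, polynomials are dense among the square-integrable functions of $\sigma$. Thus $M_J\to M$ in $L^2$, and Sec. S.I gives the limit $P_G$.

Now let $\omega$ be a translation-invariant state of quantum spins $S$. Ergodicity means that $V^{-1}\sum_i\omega(X\,X_i)\to\omega(X)^2$ for every local Hermitian $X$ with translates $X_i$. Measure each spin with the positive operator-valued measure $(2S+1)|\mathbf n\rangle\langle\mathbf n|\,d\mathbf n/4\pi$. The outcomes are classical unit spins with a translation-invariant distribution $\mu$.

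A real continuous local function $f$ of the outcomes has mean $\omega(X)$ for a Hermitian $X$ with the same support. Whenever the supports of $f$ and its translate $f_i$ are disjoint, $\langle ff_i\rangle=\omega(XX_i)$. The variance of the lattice average of $f$ therefore tends to zero. Such $f$ are dense in $L^2(\mu)$, so $\mu$ is ergodic.

Coherent-state projectors span all operators on one spin, so the map $\omega\mapsto\mu$ is injective. It commutes with rotations and turns time reversal into $\mathbf n\mapsto-\mathbf n$. Thus $\omega$ and $\mu$ have the same unbroken group, and the Corollary follows.

## S.III. Reduction to angular momentum 6

We prove Theorem 2. Draw $R$ and $R'$ independently given $\sigma_B$, and put $g=R'R^{-1}$. As in (S2), $C_B=\langle D(g)\rangle$ for every $D$. These matrices are positive semidefinite, so

$$\gamma_\ell:=1-\|\langle D_\ell(\bar g)\rangle\|=1-\lambda_B^{\ell^+}=\min_{|v|=1}\tfrac12\langle|D_\ell(\bar g)v-v|^2\rangle. \tag{S4}$$

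**Step 1: removing the parity.** Write $\eta=\eta(A)$. The matrix $C_B$ is block diagonal over channels. By Eq. (6), some channel with $1\le\ell\le n$ contains a unit vector $v$ with $\langle v\cdot D(g)v\rangle\ge1-\eta$. Jensen's inequality gives $\langle(v\cdot D_\ell(\bar g)v)^2\rangle\ge1-2\eta$.

Put $Q=vv^{\mathsf T}-\mathbb 1/(2\ell+1)$. Then $\|Q\|_F^2\ge2/3$, and

$$\|Q\|_F^2-\big\langle\operatorname{Tr}[Q\,D_\ell(\bar g)\,Q\,D_\ell(\bar g)^{\mathsf T}]\big\rangle=1-\langle(v\cdot D_\ell(\bar g)v)^2\rangle\le2\eta .$$

Symmetric traceless matrices carry the angular momenta $2,4,\dots,2\ell$. Hence

$$\min_{1\le j\le2n}\gamma_j\le3\eta. \tag{S5}$$

**Step 2: passing to bounded angular momentum.** For $SO(3)$, Varjú's theorem [17] states the following. There are absolute constants $c_1>0$ and $\ell_0$ such that, for every probability distribution of $\bar g$ and every $m\ge2$,

$$\min_{1\le j\le m}\gamma_j\ge\frac{c_1}{\ln^2m}\,\min_{1\le j\le\ell_0}\gamma_j. \tag{S6}$$

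By (S5), some $j$ with $1\le j\le\ell_0$ therefore satisfies $\gamma_j\le3c_1^{-1}\ln^2(2n)\,\eta$.

**Step 3: passing to $\ell=6$.** We claim that for each $j\ge1$ there is a constant $L_j$ with the following property. For every unit vector $v$ of spin $j$ there is a unit vector $w$ of spin 6 such that

$$|D_6(h)w-w|\le L_j\,|D_j(h)v-v|\qquad\text{for all }h\in SO(3). \tag{S7}$$

Fix a unit vector $v_0$ of spin $j$. Its stabilizer is a proper closed subgroup, so by Sec. S.I it fixes a unit vector $w_0$ of spin 6. By compactness there is $\epsilon>0$ such that $|D_j(h)v_0-v_0|\le\epsilon$ implies $w_0\cdot D_6(h)w_0\ge1/2$. Define

$$\Phi(v)=\int_{SO(3)}\max\{0,\ \epsilon-|v-D_j(h)v_0|\}\;D_6(h)w_0\,dh .$$

This map is 1-Lipschitz and satisfies $\Phi(D_j(h)v)=D_6(h)\Phi(v)$. Also $w_0\cdot\Phi(v_0)>0$, so $|\Phi|$ is bounded away from zero near $v_0$.

Finitely many such neighborhoods cover the unit sphere. Hence there is $a_j>0$ such that, for each unit $v$, one of these maps has $|\Phi(v)|\ge a_j$. The choice $w=\Phi(v)/|\Phi(v)|$ proves (S7) with $L_j=1/a_j$.

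Equations (S4) and (S7) give $\gamma_6\le L_j^2\gamma_j$. Since $\ln(2n)\le2\ln(n+1)$, Eq. (11) follows with $c_0=12\,c_1^{-1}\max_{j\le\ell_0}L_j^2$.

## S.IV. The rigid-cluster probe

We prove Theorem 3. Let $\mathcal P$ be the transition operator of one step. The Gibbs property and the Metropolis rule make it self-adjoint on $L^2(\mu)$. The idle step gives $0\le\mathcal P\le1$. The dynamics conserves $\sigma_B$ and $\mathbf x_{\Lambda^c}$.

**Relaxation.** Under the a priori measure, $R$ is uniform and independent of $\sigma_B$. At fixed conserved variables, the chain therefore lives on a product of at most $|\Lambda|$ factors, namely the frame and the sites of $\Lambda\setminus B$. Each proposal redraws one factor.

The stationary density $\pi$ relative to the product measure obeys $\sup\pi/\inf\pi\le e^{\Delta}$, where $\Delta<\infty$ bounds the variation of $H/T$ under changes inside $\Lambda$. The Metropolis Dirichlet form weights each proposal by the smaller of the two values of $\pi$. The Efron–Stein inequality for product measures then gives

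$$(u,(1-\mathcal P)u)_\pi\ge\frac{\inf\pi}{2|\Lambda|}\operatorname{Var}_{\rm prod}u\ge\frac{e^{-\Delta}}{2|\Lambda|}\operatorname{Var}_\pi u .$$

By the spectral theorem, for every $u\in L^2(\mu)$,

$$(u,\mathcal P^tu)\ \downarrow\ \big\|\langle u\,|\,\sigma_B,\mathbf x_{\Lambda^c}\rangle\big\|^2\ \ge\ \big\|\langle u\,|\,\sigma_B\rangle\big\|^2. \tag{S8}$$

Apply this to the components of $u=D(R)^{\mathsf T}v$ with $|v|=1$, and sum. Since $g_t=R_tR_0^{-1}$, the left side is $v\cdot\langle D(g_t)\rangle v$. The right side is $v\cdot C_Bv$. This proves the first bound in Eq. (12) and its monotonicity.

**Removing the frozen exterior.** Let $\mu$ be extremal. Let $p(\xi)$ be the density of $\mathbf x_B$ relative to the a priori measure, and $p_\Lambda(\xi)$ its conditional density given $\mathbf x_{\Lambda^c}$. All these densities lie in $[1/K,K]$ for some $K$ independent of $\Lambda$.

For fixed $\xi$, $p_\Lambda(\xi)$ is a backward martingale. By tail triviality it converges to $p(\xi)$. Dominated convergence gives

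$$\epsilon_\Lambda:=\Big\langle\int|p_\Lambda(\xi)-p(\xi)|\,d\xi\Big\rangle\to0. \tag{S9}$$

Next,

$$\langle u\,|\,\sigma_B,\mathbf x_{\Lambda^c}\rangle=\frac{\int D(h)^{\mathsf T}v\;p_\Lambda(h\sigma_B)\,dh}{\int p_\Lambda(h\sigma_B)\,dh},$$

and $\langle u|\sigma_B\rangle$ is the same expression with $p$. The two differ in norm by at most $2K\int|p_\Lambda-p|(h\sigma_B)\,dh$, whose mean is at most $2K^2\epsilon_\Lambda$. Both have norm at most 1, so their difference also tends to zero in $L^2$.

Hence $\lim_\Lambda\lim_t\langle D(g_t)\rangle=C_B$ in every channel. Theorem 1 and the Peter–Weyl theorem then give the weak convergence to the Haar measure of $G$.

**Two orientations.** Introduce a uniform $h\in O(3)$ and a fair sign $z$, independent of each other and of $\mathbf x$. Put $\zeta=\mathbf x_B$ if $z=+1$, and $\zeta=h^{-1}\mathbf x_B$ if $z=-1$. Let the cluster move flip $z$ at fixed $(\zeta,h)$.

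Seen from the initial configuration, the other orientation is $h\mathbf x_B$ or $h^{-1}\mathbf x_B$. In either case it differs by a uniformly random rotation, so this chain reproduces the two-orientation algorithm.

The a priori measure is rotation invariant. Given the exterior, the density of $(h,\zeta,z,\mathbf x_{\Lambda\setminus B})$ is therefore proportional to the Boltzmann weight. The chain is stationary and reversible, and the argument for (S8) applies with $z$ in place of the frame. For $|f|\le1$,

$$b_t=(z,\mathcal P^tz)\ \downarrow\ b_\infty=\big\|\langle z\,|\,h,\zeta,\mathbf x_{\Lambda^c}\rangle\big\|^2\ \ge\ \langle zf(\zeta)\rangle^2=\tfrac14\big(\langle f\rangle-\langle\bar f\rangle\big)^2 .$$

This is the second bound in Eq. (12). It also shows that $b_t$ cannot tend to zero unless $p$ is invariant.

Conversely,

$$\langle z\,|\,h,\zeta,\mathbf x_{\Lambda^c}\rangle=\frac{p_\Lambda(\zeta)-p_\Lambda(h\zeta)}{p_\Lambda(\zeta)+p_\Lambda(h\zeta)},$$

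and the conditional density of $\zeta$ is half the denominator. If $p$ is invariant, it follows that

$$b_\infty\le\tfrac12\Big\langle\iint|p_\Lambda(\zeta)-p_\Lambda(h\zeta)|\,d\zeta\,dh\Big\rangle\le\epsilon_\Lambda\to0 .$$

## S.V. Orders hidden from fixed ranks and from snapshots

We prove Theorem 4. In each model, a site defines a unit vector $\mathbf w_i$ that transforms as a spin and is uniform under the a priori measure. The Hamiltonian is

$$H=-\sum_{\langle i,j\rangle}\mathbf w_i\cdot\mathbf w_j. \tag{S10}$$

We obtain a Gibbs state by drawing $\{\mathbf w_i\}$ from a Gibbs state of the Heisenberg ferromagnet, and then drawing each site independently from its a priori measure conditioned on $\mathbf w_i$. This preserves ergodicity.

The infrared bound [23] and the ergodic decomposition [13] provide an ergodic Heisenberg state on $\mathbb Z^3$ with $|\langle\mathbf w\rangle|^2\ge1-cT$, where $c$ is an absolute constant. Let $\mathbf e$ be the direction of $\langle\mathbf w\rangle$. Let $A(\mathbf w)$ be the vector of $\ell=6$ harmonics, normalized so that $A(\mathbf w)\cdot A(\mathbf e)=P_6(\mathbf w\cdot\mathbf e)$.

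Equation (6) gives $q_B^{6^+}\ge\langle P_6(\mathbf w\cdot\mathbf e)\rangle^2$ on one site, and the right side tends to 1 as $T\to0$. We fix one temperature at which it is at least $1/2$.

**(a) Fixed rank.** Give each site $m$ triads $R_1,\dots,R_m\in O(3)$, with $m>2n$ odd. Set

$$\mathbf w=R_1R_2^{\mathsf T}R_3R_4^{\mathsf T}\cdots R_m\,\mathbf e_z .$$

Under $R_a\mapsto gR_a$, this transforms as $\mathbf w\mapsto g\mathbf w$.

If any $m-1$ triads are fixed, the remaining one still makes $\mathbf w$ uniform. So any $m-1$ triads are independent of $\mathbf w$ under the a priori measure. In the Gibbs state, a collection of triads that omits at least one per site is therefore independent and uniform. A monomial of degree at most $2n$ involves only such a collection, which proves (a).

**(b) Snapshots.** Give each site a triad $R$ and $k$ unit spins $\mathbf s_1,\dots,\mathbf s_k$. Let $y=(R^{\mathsf T}\mathbf s_a)_{a\le k}$, and let $\tau\in\{\pm1\}^k$ list the signs of the first components of these vectors. For any table $u:\{\pm1\}^k\to S^2$, set

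$$\mathbf w=R\,u(\tau).$$

In the Gibbs state, the $y_i$ are independent, uniform, and independent of $\{\mathbf w_i\}$. The joint distribution of $\{y_i,\mathbf w_i\}$ does not depend on $u$. Given these variables, the $R_i$ are independent and uniform subject to $R_i^{-1}\mathbf w_i=u(\tau_i)$.

Now draw the entries of $u$ independently and uniformly from the sphere. Suppose $W$ sites are observed, in one or several independent snapshots. Their strings $\tau_i$ are all different except with probability at most $W^22^{-k-1}$. When they are different, the vectors $u(\tau_i)$ are independent and uniform. The $R_i$ are then independent and uniform, exactly as at $T=\infty$.

Averaged over $u$, the data are thus within total variation distance $W^22^{-k-1}$ of infinite-temperature data. A test that succeeds with probability $2/3$ for every table and at $T=\infty$ requires this distance to be at least $1/3$. Hence $W\ge2^{(k-1)/2}$.

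**The probe.** In all these models, a site proposal draws a uniform $\mathbf w_i$, a cluster proposal rotates $\mathbf w_B$, and acceptance depends only on the $\mathbf w_i$. For every $T$, $B$, $\Lambda$, and $t$, the distribution of $g_t$ is therefore that of the ordinary Heisenberg ferromagnet.

In particular, let $B=\Lambda$ be one site. Equation (12) gives $\langle\operatorname{Tr}D_{6^+}(g_t)\rangle\ge1/2$ in the ordered state. At $T=\infty$ this mean equals $13\cdot2^{-t}$, which is below $1/4$ at $t=6$. Since $|\operatorname{Tr}D_{6^+}|\le13$, a fixed number of runs distinguishes the two cases for all $n$, $k$, and $u$.
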